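\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\theoremstyle{definition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem*{theorem*}{Theorem}

\begin{document}
\title{Unique stable outcomes in trading networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Gutin, Neary and Yeo characterised the one-to-one markets that have a unique stable matching, and asked what happens in many-to-many markets. We extend their theorem to all trading networks with fully substitutable choice functions. The network may contain trading cycles, and no law of aggregate demand is assumed.
\begin{theorem*}
For such a network $P$, with normal form $P^*$, these conditions are equivalent:
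\begin{enumerate}[label=(\alph*)]
\item $P$ has exactly one trail-stable outcome.
\item $P^*$ has no preference cycle.
\item Every contract in $P^*$ is guaranteed.
\end{enumerate}
\end{theorem*}
\noindent
This gives a polynomial-time test for uniqueness in a setting where comparing two runs of deferred acceptance can give the wrong answer. Deciding uniqueness becomes coNP-hard with ties, with bilateral substitutes, in one-sided markets, and for three coalitional notions of stability.
\end{abstract}

\section{Introduction}

The marriage market of Gale and Shapley (1962) is the simplest member of a family of matching models. Participants may have several partners (Blair, 1988), negotiate terms (Hatfield and Milgrom, 2005), or buy from some partners while selling to others (Ostrovsky, 2008). All of these are \emph{trading networks}. Under full substitutability, every trading network has a \emph{trail-stable} outcome (Fleiner, Jank\'o, Tamura and Teytelboym, 2015), a notion that reduces to pairwise stability in two-sided markets. Our question is the following.
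\begin{quote}
\emph{Which trading networks have only one such outcome?}
\end{quote}

For one-to-one markets the answer is due to Gutin, Neary and Yeo (2023). They prune a market to its \emph{normal form} by the iterated deletion of unattractive alternatives (IDUA). They then show that uniqueness, acyclicity of the normal form in the sense of Chung (2000), and the collapse of every list to one entry are the same property. They observe that this extends to many-to-one markets with quotas and ranked lists (see also Gutin, Neary and Yeo, 2022). They leave the many-to-many case open, noting that several definitions of stability compete there.\footnote{The one-to-one normal form goes back to Irving and Leather (1986) and Balinski and Ratier (1997). Sufficient conditions for uniqueness are given by, among others, Eeckhout (2000) and Romero-Medina and Triossi (2013). The closest many-to-many work that we know is Bonifacio, Juarez, Neme and Oviedo (2022), who use cycles in reduced preferences to compute all stable matchings under substitutability and the law of aggregate demand. For those markets, the link between cycles and multiplicity is essentially theirs.}

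Theorem~\ref{thm:main} proves the three-way equivalence for every fully substitutable trading network. This covers many-to-many markets with contracts, supply chains, and integral stable flows (Fleiner, 2014). Its hypotheses are exactly those of the existence theorem.

The main obstacle has no two-sided counterpart. In a two-sided market, the stable matching is unique as soon as the two versions of deferred acceptance agree. When goods can travel around a cycle this is false: both versions can return the same outcome and miss another. We show that the normal form detects every such case. If an undecided contract survives IDUA, we place offers along a suitable cycle and restart deferred acceptance, and we prove that the extra trade cannot die out.

It is natural to hope for a theorem with still weaker hypotheses, or one that covers other definitions of stability. Theorem~\ref{thm:hard} rules out an efficiently checkable characterisation in six such directions, unless $\mathrm{P}=\mathrm{NP}$. In particular, for many-to-many markets with substitutable preferences, the question of Gutin, Neary and Yeo has a positive answer for pairwise stability and a negative one for setwise stability and the core.\footnote{Related hardness results concern the existence of set-stable outcomes in networks (Fleiner, Jank\'o, Schlotter and Teytelboym, 2018), non-emptiness of the core (Bir\'o and Cs\'aji, 2024), and optimisation over stable matchings under substitutability (En and Faenza, 2025).}

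Section~\ref{sec:model} defines networks and their normal form. Section~\ref{sec:main} states the characterisation, Section~\ref{sec:limits} gives its limits, and Section~\ref{sec:conclusion} lists what remains open. The proofs are in Appendices~\ref{app:main} and~\ref{app:hard}.

\section{Trading networks and their normal form}\label{sec:model}

Section~\ref{sub:networks} sets up the model, Section~\ref{sub:unattractive} explains when a contract can be ruled out, and Section~\ref{sub:normal} repeats this reasoning to reach the normal form.

\subsection{Trading networks}\label{sub:networks}

There are finitely many agents and a finite set $X$ of contracts. A contract $x$ has a seller $s(x)$ and a buyer $b(x)\ne s(x)$. It is a \emph{sale} for the former and a \emph{purchase} for the latter. For $Z\subseteq X$, let $Z_a$ be the set of contracts in $Z$ that involve agent $a$, and write $Z+x$ for $Z\cup\{x\}$. From the menu $Z_a$, agent $a$ chooses a subset $C_a(Z)\subseteq Z_a$.

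\begin{definition}\label{def:network}
A \emph{trading network} $P$ consists of agents, contracts and choice functions that satisfy the following conditions.
\begin{enumerate}[label=(\roman*)]
\item \emph{Irrelevance of rejected contracts} (IRC). If $C_a(Z)\subseteq Z'\subseteq Z$, then $C_a(Z')=C_a(Z)$.
\item \emph{Full substitutability.} A chosen purchase remains chosen when other purchases are removed from the menu or sales are added to it. A chosen sale remains chosen when other sales are removed or purchases are added.
\end{enumerate}
\end{definition}

The network is \emph{two-sided} if no agent both buys and sells. We then call the sellers workers and the buyers firms, and (ii) is ordinary substitutability.

An \emph{outcome} is a set $A\subseteq X$. It is \emph{individually rational} if $C_a(A)=A_a$ for all $a$.

\begin{definition}[Fleiner et al., 2015]\label{def:stable}
A \emph{blocking trail} for $A$ is a sequence of distinct contracts $x_1,\dots,x_m\notin A$, with $m\geq1$ and $b(x_i)=s(x_{i+1})$ for $i<m$, such that
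\begin{enumerate}[label=(T\arabic*)]
\item $x_1\in C_{s(x_1)}(A+x_1)$;
\item $\{x_i,x_{i+1}\}\subseteq C_{b(x_i)}(A+x_i+x_{i+1})$ for $i<m$;
\item $x_m\in C_{b(x_m)}(A+x_m)$.
\end{enumerate}
An outcome is \emph{trail-stable}, or simply \emph{stable}, if it is individually rational and has no blocking trail.
\end{definition}

A blocking trail of length one is a \emph{blocking contract}. An individually rational outcome with no blocking contract is \emph{pairwise stable}. In two-sided markets this is the same as stable.

\begin{example}\label{ex}
Agent $j$ can sell $x$ to agent $k$, and $k$ can sell $y$ to $j$. Agent $k$ wants both contracts or neither. We complete this in three ways.\footnote{The first network appears in Fleiner et al.\ (2015). The second is a version of the non-existence examples there and in Hatfield and Kominers (2012).}
\begin{itemize}
\item In $P_1$, agent $j$ also wants both or neither. The stable outcomes are $\emptyset$ and $\{x,y\}$.
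\item In $P_2$, agent $j$ can also sell $z$ to an outside buyer who always accepts. It ranks $\{y,z\}\succ\{x,y\}\succ\emptyset$, with all other bundles lower. The only stable outcome is $\emptyset$.
\item In $P_3$, agent $j$ can sell $z$ as before, and can buy $u$ from an outside seller who always accepts. If a purchase and a sale are available, $j$ takes the best one of each, preferring $y$ to $u$ and $x$ to $z$. Otherwise it takes nothing. The only stable outcome is $\{x,y\}$.
\end{itemize}
\end{example}

\subsection{Unattractive contracts}\label{sub:unattractive}

For $B,S\subseteq X$, let $C_a(B,S)$ be the choice of $a$ from the menu consisting of its purchases in $B$ and its sales in $S$. The contracts that sellers and buyers are willing to sign at $(B,S)$ are
\[
\sigma(B,S)=\{x: x\in C_{s(x)}(B,S+x)\},\qquad
\beta(B,S)=\{x: x\in C_{b(x)}(B+x,S)\}.
\]
Directly from these definitions,
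\begin{equation}\label{eq:choice}
C_a(B,S)=\{\text{purchases of $a$ in }B\cap\beta(B,S)\}\cup\{\text{sales of $a$ in }S\cap\sigma(B,S)\}.
\end{equation}
Write $(B,S)\sqsubseteq(B',S')$ if $B\subseteq B'$ and $S\supseteq S'$. By full substitutability, the map
\[
\Phi(B,S)=\bigl(\sigma(B,S),\beta(B,S)\bigr)
\]
preserves $\sqsubseteq$.\footnote{This is essentially the operator of Ostrovsky (2008). The method goes back to Adachi (2000), Fleiner (2003), Hatfield and Milgrom (2005), and Echenique and Oviedo (2006).}

Suppose it is known that sellers will offer everything in $B$ and that buyers will refuse everything outside $S$. A contract in $\sigma(B,S)$ is then a \emph{sure offer}: its seller wants it even with the fewest inputs and the most rival customers. A contract outside $\beta(B,S)$ is \emph{unattractive to its buyer}, who refuses it even with the fewest rival offers and the most opportunities to resell. Exchanging buyers and sellers gives \emph{sure demands} and contracts that are \emph{unattractive to their seller}.

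The following description of stability is essentially due to Fleiner et al.\ (2015). Say that $(B,S)$ \emph{supports} $A$ if $B\cap S=A$ and $C_a(B,S)=A_a$ for every agent $a$.

\begin{lemma}\label{lem:support}
An outcome is stable if and only if it is supported by a pair $(B,S)$ with $B\cup S=X$. Moreover, every fixed point $(B,S)$ of $\Phi$ supports $B\cap S$, and this outcome is stable.
\end{lemma}

\subsection{IDUA and the normal form of a network}\label{sub:normal}

\begin{definition}[IDUA]\label{def:idua}
Iterate $\Phi$ from the least pair $(\emptyset,X)$ until it reaches a fixed point $(O,S^+)$. Iterate it from the greatest pair $(X,\emptyset)$ until it reaches a fixed point $(B^+,D)$. Delete the contracts that are unattractive to either party, leaving
\[
Y=B^+\cap S^+.
\]
The \emph{normal form} $P^*$ is the network restricted to $Y$, together with its sure offers $A^s=O\cap Y$ and its sure demands $A^b=D\cap Y$. Contracts in $G=A^s\cap A^b$ are \emph{guaranteed}, and those in $U=Y\setminus G$ are \emph{undecided}.
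\end{definition}

Both iterations are monotone, so they stop. Also $(O,S^+)\sqsubseteq(B^+,D)$, that is, $O\subseteq B^+$ and $D\subseteq S^+$. Hence
\[
A^s=O\cap S^+,\qquad A^b=B^+\cap D,\qquad G=O\cap D.
\]
By Lemma~\ref{lem:support}, $A^s$ and $A^b$ are stable. They are the outcomes of seller-proposing and buyer-proposing deferred acceptance.

\begin{lemma}\label{lem:normal}
An outcome $A$ is stable in $P$ if and only if it is supported by a pair $(B,S)$ with $B\cup S=Y$, $A^s\subseteq B$ and $A^b\subseteq S$. In particular, $P^*$ determines the stable outcomes of $P$, and each of them satisfies $G\subseteq A\subseteq Y$.
\end{lemma}

In a one-to-one market, $S^+$ consists of the pairs that the firm likes at least as much as its pair in $A^s$, and $B^+$ is the analogue for workers. So $Y$ consists of the pairs that both members like at least as much as their worst stable pair. This is the normal form of Gutin, Neary and Yeo (2023, proof of Lemma~$2'$).\footnote{Obtaining it by intersecting the results of two runs of deferred acceptance is the construction of the GS-lists in Gusfield and Irving (1989).}

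In Example~\ref{ex}, IDUA gives the following.
\[
\begin{array}{c|ccc|c}
 & Y & A^s=A^b=G & U & \text{number of stable outcomes}\\\hline
P_1 & \{x,y\} & \emptyset & \{x,y\} & 2\\
P_2 & \emptyset & \emptyset & \emptyset & 1\\
P_3 & \{x,y\} & \{x,y\} & \emptyset & 1
\end{array}
\]
Comparing $P_1$ with $P_2$ shows that the two deferred acceptance outcomes do not determine uniqueness. Comparing $P_1$ with $P_3$ shows that the surviving contracts do not determine it either. This is why the normal form records sure offers and demands.

\section{Classifying unique stable outcomes}\label{sec:main}

An agent with a choice function need not rank individual contracts, so we define cycles in terms of which contracts affect the decision on which others.

\begin{definition}\label{def:cycle}
For distinct $x,y\in U_a$, write $x\to_a y$ if there is a menu $M$, with $G_a+x\subseteq M\subseteq Y_a$, such that $x$ belongs to exactly one of $C_a(M)$ and $C_a(M+y)$. A \emph{preference cycle} of $P^*$ is a sequence $x_1,a_1,\dots,x_m,a_m$, with $m\ge2$ and repetitions allowed, in which $x_i$ is an undecided contract between $a_{i-1}$ and $a_i$, and $x_i\to_{a_i}x_{i+1}$, for all $i$ modulo $m$.
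\end{definition}

\begin{theorem}\label{thm:main}
For every trading network $P$, these conditions are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $P$ has exactly one stable outcome.
\item $P^*$ has no preference cycle.
\item Every contract in $P^*$ is guaranteed, that is, $Y=G$.
\end{enumerate}
With $O(|X|^2)$ calls to the choice functions, one can decide whether they hold and, if they fail, find two stable outcomes.
\end{theorem}

The central implication is from (a) to (c). If $A^s=A^b$, then an agent takes an undecided purchase exactly when it takes an undecided sale. Read in one direction, this property produces a cycle of offers that sustain each other. Read in the other, it shows that some undecided offer survives every later round of rejections. No contracts are counted, which is why the law of aggregate demand is not needed.

In two-sided markets the record of sure offers and demands can be discarded. Define a \emph{cycle on $Y$} as in Definition~\ref{def:cycle}, but with $Y$ in place of $U$ and $\emptyset$ in place of $G$.

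\begin{corollary}\label{cor}
Let $P$ be a many-to-many market with contracts whose choice functions are substitutable and satisfy IRC. Its restriction to $Y$ has the same stable outcomes as $P$, and these conditions are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $P$ has exactly one stable outcome.
\item There is no cycle on $Y$.
\item Every agent chooses its entire remaining list: $C_a(Y)=Y_a$.
\end{enumerate}
\end{corollary}

In a balanced one-to-one market with complete lists, $x\to_a y$ says that $a$ prefers $y$ to $x$. By transitivity a shortest cycle repeats no agent, so it is a cycle in the sense of Chung (2000). Condition (c) says that all lists are singletons. Thus Corollary~\ref{cor} contains the theorem of Gutin, Neary and Yeo.

\section{Limits of the classification}\label{sec:limits}

Theorem~\ref{thm:main} reduces uniqueness to a condition that can be computed efficiently. To say where this becomes impossible, we recall four definitions.

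An individually rational outcome $A$ is \emph{set-stable} if there is no nonempty $Z\subseteq X\setminus A$ with $Z_a\subseteq C_a(A\cup Z)$ for all $a$. This is the stability notion of Hatfield and Kominers (2012).

Now suppose that choices come from strict rankings of bundles (Sotomayor, 1999; Echenique and Oviedo, 2006). A nonempty coalition \emph{setwise blocks} $A$ via $A'$ if it contains both parties to every contract in $A'\setminus A$, and each member $a$ strictly prefers $A'_a$ to $A_a$ and has $C_a(A')=A'_a$. An individually rational outcome with no such block is \emph{setwise stable}. An outcome is in the \emph{core} if no coalition, using only contracts among its members, can make all of them weakly better off and one strictly better off.

Finally, a firm has \emph{bilateral substitutes} (Hatfield and Kojima, 2010) if $z\notin C(Z+z)$ implies $z\notin C(Z+x+z)$ whenever the workers in $x$ and $z$ have no contract in $Z$.

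\begin{theorem}\label{thm:hard}
Each of the following questions is coNP-hard when choice functions and preference comparisons are given by Boolean circuits. When they are given by oracles, every deterministic algorithm needs $2^{\Omega(|X|)}$ calls in the worst case. All choice functions satisfy IRC.
\begin{enumerate}[label=(\roman*)]
\item Does a many-to-one market with substitutable preferences have exactly two stable matchings?
\item Does a many-to-many market with strict substitutable preferences have exactly one setwise stable matching? Does it have exactly one core matching?
\item Does a trading network have exactly one set-stable outcome?
\item Does a many-to-one market with contracts have exactly one pairwise stable outcome, if firms have substitutable preferences, workers may have ties, and a worker blocks only for a strict gain?
\item Does a many-to-one market with contracts, strict worker preferences and bilateral substitutes have exactly one pairwise stable outcome? Does it have exactly one set-stable outcome?
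\item Does a one-sided market have exactly one pairwise stable outcome, if any two agents may contract and each regards all its contracts as substitutes?
\end{enumerate}
In (i) and (ii), this holds with at most one contract for each worker--firm pair.
\end{theorem}

By Theorem~\ref{thm:main} it is easy to decide whether a second stable outcome exists. Part (i) shows that it is hard to decide whether a third does.

\section{Conclusion and open questions}\label{sec:conclusion}

\paragraph{Conclusion.}
Uniqueness, acyclicity of the normal form, and collapse of the normal form coincide in every fully substitutable trading network. The equivalence needs neither ranked lists, nor quotas, nor an acyclic pattern of trade.

\paragraph{Open questions.}
The markets built for Theorem~\ref{thm:hard} violate the law of aggregate demand. That theorem therefore leaves room for normal-form characterisations with ties, or in one-sided markets, when the law holds. We have also not treated unilateral substitutes (Hatfield and Kojima, 2010), which lie between Corollary~\ref{cor} and Theorem~\ref{thm:hard}(v), or the weak trail stability of Fleiner et al.\ (2015).

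\appendix
\section*{APPENDIX}
\section{Proofs for Sections~\ref{sec:model} and~\ref{sec:main}}\label{app:main}

Reversing the direction of every contract exchanges $\sigma$ with $\beta$, $O$ with $D$, and $B^+$ with $S^+$. This is the symmetry used below.

\begin{proof}[Proof of Lemma~\ref{lem:support}]
Let $(B,S)$ support $A$, with $B\cup S=X$. By IRC, each agent $a$ chooses $A_a$ from every menu between $A_a$ and its menu at $(B,S)$. So $A$ is individually rational. Suppose that $x_1,\dots,x_m$ is a blocking trail. Then (T1) forces $x_1\notin S$, so $x_1\in B$. If $x_i\in B$, then (T2) forces $x_{i+1}\notin S$, so $x_{i+1}\in B$. Thus $x_m\in B$, which contradicts (T3).

Conversely, let $A$ be stable. Let $R$ be the set of contracts that lie on a trail outside $A$ satisfying (T1) and (T2). Every $x\in R$ ends such a trail, so stability gives
\begin{equation}\label{eq:R}
x\notin C_{b(x)}(A+x)\qquad\text{for all }x\in R.
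\end{equation}
Put $B=A\cup R$ and $S=X\setminus R$. Then $B\cup S=X$ and $B\cap S=A$.

Suppose that at $(B,S)$ some agent $a$ chooses a sale $y\notin A$. Then $y\notin R$, and $y\in E:=C_a(B,A+y)$ by substitutability. If $E$ contains no purchase in $R$, then IRC gives $y\in C_a(A+y)$, so $y\in R$, a contradiction. Hence $E$ contains a purchase $x\in R$, and $x\in C_a(A+x+y)$ by substitutability. If $y$ also belongs to this last set, then a trail ending in $x$ extends to $y$, so again $y\in R$. If it does not, then IRC gives $x\in C_a(A+x)$, contrary to \eqref{eq:R}.

So all chosen sales lie in $A$, and $C_a(B,S)=C_a(B,A)$ by IRC. By substitutability and \eqref{eq:R}, this set contains no purchase in $R$. By IRC it therefore equals $C_a(A)=A_a$.

Finally, let $(B,S)$ be a fixed point. It supports $B\cap S$ by \eqref{eq:choice}. Put $B'=B\cup(X\setminus S)$. Since $\beta(B',S)\subseteq\beta(B,S)=S$, the purchases chosen at $(B',S)$ lie in $B'\cap S=B\cap S$. By IRC, $(B',S)$ also supports $B\cap S$. As $B'\cup S=X$, this outcome is stable.
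\end{proof}

Call $(B,S)$ \emph{admissible} if $(O,S^+)\sqsubseteq(B,S)\sqsubseteq(B^+,D)$. The two ends are fixed points, so $\Phi$ maps admissible pairs to admissible pairs.

\begin{lemma}\label{lem:inside}
If $(B,S)$ is admissible, then $C_a(B,S)=C_a(B\cap Y,S\cap Y)$ for every agent $a$.
\end{lemma}

\begin{proof}
Both $B$ and $\sigma(B,S)$ lie in $B^+$, and both $S$ and $\beta(B,S)$ lie in $S^+$. Hence $C_a(B,S)\subseteq Y$ by \eqref{eq:choice}. Now apply IRC.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:normal}]
Let $A$ be stable, and let $(B,S)$ support it with $B\cup S=X$. Write $(O^t,S^t)=\Phi^t(\emptyset,X)$. We show by induction that $O^t\subseteq B$ and $A\subseteq S^t$. This is clear for $t=0$.

Assume it for $t$, and put $S'=S\cap S^t$. Then $A\subseteq S'\subseteq S$, so $C_a(B,S')=A_a$ for all $a$ by IRC. Also $(O^t,S^t)\sqsubseteq(B,S')$. Therefore $A\subseteq\beta(B,S')\subseteq S^{t+1}$. If $x\in O^{t+1}\setminus B$, then $x\in S$ and $x\in\sigma(B,S')$. By IRC,
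\[
x\in C_{s(x)}(B,S'+x)=A_{s(x)}\subseteq B,
\]
a contradiction. This completes the induction.

Thus $O\subseteq B$ and $A\subseteq S^+$. By symmetry, $D\subseteq S$ and $A\subseteq B^+$. So $A\subseteq Y$, and by IRC the pair $(B\cap Y,S\cap Y)$ has the required properties.

Conversely, let $(B,S)$ be as in the statement, and put
\[
\tilde B=B\cup(X\setminus S^+),\qquad \tilde S=S\cup(S^+\setminus Y).
\]
Then $\tilde B\cup\tilde S=X$, $\tilde B\cap\tilde S=A$, $O\subseteq\tilde B$ and $D\subseteq\tilde S\subseteq S^+$. Hence $\beta(\tilde B,\tilde S)\subseteq\beta(O,S^+)=S^+$, and the purchases chosen at $(\tilde B,\tilde S)$ lie in $\tilde B\cap S^+=B$. The pair $(B\cup O,\tilde S)$ is admissible, so IRC and Lemma~\ref{lem:inside} give
\[
C_a(\tilde B,\tilde S)=C_a(B\cup O,\tilde S)=C_a(B,S)=A_a.
\]
By Lemma~\ref{lem:support}, $A$ is stable.
\end{proof}

The next lemma finds an outcome that both runs of deferred acceptance miss.

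\begin{lemma}\label{lem:hidden}
If $A^s=A^b$ and $U\neq\emptyset$, then some stable outcome contains an undecided contract.
\end{lemma}

\begin{proof}
Here $A^s=A^b=G$, so Lemma~\ref{lem:support} gives $C_a(O,S^+)=C_a(B^+,D)=G_a$ for all $a$.

\emph{Step 1: at an admissible pair, an agent chooses an undecided purchase if and only if it chooses an undecided sale.}
Let $(B,S)$ be admissible, so that $G\subseteq B\cap S$. Suppose that $a$ chooses no undecided sale. By Lemma~\ref{lem:inside} its chosen sales lie in $G$, so $C_a(B,S)=C_a(B,G)$ by IRC. Its menu at $(B,G)$ contains $G_a$ and is contained in its menu at $(B^+,D)$. By IRC again, $C_a(B,G)=G_a$. So $a$ chooses no undecided purchase. The converse is symmetric.

\emph{Step 2: a cycle of offers.}
Let $x\in U$. The pair $(O+x,S^+)$ is admissible, and $b(x)$ chooses $x$ there, because $x\in S^+=\beta(O,S^+)$. By Step~1, $b(x)$ also chooses an undecided sale. Call one such sale $\pi(x)$. Thus $\pi$ maps $U$ to itself, and $\pi(x)\in\sigma(O+x,S^+)$.

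Since $U$ is finite and nonempty, there is a nonempty $Z\subseteq U$ with $\pi(Z)=Z$. Consider the admissible pair $(B_0,S_0)=(O\cup Z,S^+)$. Monotonicity gives
\[
Z\subseteq\sigma(B_0,S_0),\qquad O=\sigma(O,S^+)\subseteq\sigma(B_0,S_0),\qquad \beta(B_0,S_0)\subseteq\beta(O,S^+)=S_0.
\]
So $(B_0,S_0)\sqsubseteq\Phi(B_0,S_0)$. The iterates $(B_t,S_t)=\Phi^t(B_0,S_0)$ are therefore increasing and admissible, and they reach a fixed point.

\emph{Step 3: $B_t\cap S_t\cap U\neq\emptyset$ for every $t$.}
For $t=0$ this set contains $Z$. Suppose that $y\in B_t\cap S_t\cap U$. Then $y\in S_t$ and $y\in B_{t+1}=\sigma(B_t,S_t)$, so the seller of $y$ chooses it at $(B_t,S_t)$. By Step~1, the same agent chooses an undecided purchase $x$. By \eqref{eq:choice},
\[
x\in B_t\cap\beta(B_t,S_t)=B_t\cap S_{t+1}\subseteq B_{t+1}\cap S_{t+1}.
\]
This proves the claim. Once the fixed point is reached, $B_t\cap S_t$ is stable by Lemma~\ref{lem:support}, and it meets $U$.
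\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If (c) holds, then every stable outcome equals $G$ by Lemma~\ref{lem:normal}. Since $A^s$ is stable, (a) follows. There are no undecided contracts, so (b) follows too.

If (a) holds, then $A^s=A^b=G$ is the only stable outcome. It does not meet $U$, so $U=\emptyset$ by Lemma~\ref{lem:hidden}. This is (c).

To show that (b) implies (c), suppose that $U\ne\emptyset$. Say that $a$ \emph{hesitates} over $x$ if either $a=s(x)$ and $x\in Y\setminus A^s$, or $a=b(x)$ and $x\in Y\setminus A^b$. A contract is undecided exactly when one of its parties hesitates over it. We claim that if $a$ hesitates over $x$, then $x\to_a y$ for some $y$ over which the other party to $y$ hesitates.

By symmetry assume $a=s(x)$. Apply Lemma~\ref{lem:inside} to the admissible pairs $(O,S^+)$ and $(B^+,D+x)$. As $x\in B^+=\sigma(B^+,D)$, we obtain
\[
x\notin A^s_a=C_a(O,S^+)=C_a(A^s,Y),\qquad x\in C_a(B^+,D+x)=C_a(Y,A^b+x).
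\]
Pass from the menu at $(A^s,Y)$ to the menu at $(Y,A^b+x)$ one contract at a time, by adding purchases in $Y\setminus A^s$ and removing sales in $Y\setminus(A^b+x)$. All these menus lie between $G_a+x$ and $Y_a$. At some step the decision on $x$ changes, and the contract $y$ moved at that step satisfies $x\to_a y$. If $y$ is a purchase, its seller hesitates over it. If $y$ is a sale, its buyer does. This proves the claim.

Start from an undecided contract and a party who hesitates over it, and apply the claim repeatedly. Some contract--agent pair recurs, and the part of the sequence between two of its occurrences is a preference cycle. So (b) fails.

Finally, one evaluation of $\Phi$ takes $2|X|$ calls, and a monotone sequence of pairs changes at most $2|X|$ times. So $P^*$ is computed with $O(|X|^2)$ calls. If (c) fails, then either $A^s\ne A^b$, or the proof of Lemma~\ref{lem:hidden} produces a second stable outcome with a further $O(|X|^2)$ calls.
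\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Workers have no purchases and firms have no sales. Lemmas~\ref{lem:support} and~\ref{lem:inside} therefore give
\begin{equation}\label{eq:two}
C_w(Y)=A^s_w\ \text{ for each worker }w,\qquad C_f(Y)=A^b_f\ \text{ for each firm }f.
\end{equation}
Let $(B,S)$ support $A$, with $B\cup S=Y$. If $x\in A^s\setminus B$ has worker $w$, then $x\in S$. By \eqref{eq:two} and substitutability, $x\in C_w(S)=A_w\subseteq B$, a contradiction. So $A^s\subseteq B$, and likewise $A^b\subseteq S$. By Lemma~\ref{lem:normal}, and Lemma~\ref{lem:support} applied to the restriction to $Y$, the two markets have the same stable outcomes.

By \eqref{eq:two}, condition (c) says that $A^s=A^b=Y$, which is equivalent to (a) by Theorem~\ref{thm:main}. If (c) holds, then by substitutability every agent chooses all of any menu within $Y$, so (b) holds. If (c) fails, Theorem~\ref{thm:main} gives a preference cycle of $P^*$, which is also a cycle on $Y$.
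\end{proof}

\section{Proof of Theorem~\ref{thm:hard}}\label{app:hard}

Let $\varphi$ be a Boolean function of $n\geq1$ variables that is not satisfied by the all-false assignment, and let $N$ be its number of satisfying assignments. Deciding whether $N=0$ is coNP-hard if $\varphi$ is a formula, and needs $2^n-1$ evaluations in the worst case if $\varphi$ is an oracle. We build markets with $O(n)$ contracts that have $N+2$ solutions in part (i) and $N+1$ solutions in the other parts. Each choice or comparison takes polynomial time and at most two evaluations of $\varphi$. Both assertions of the theorem follow.

Let $L=\{v_1,\bar v_1,\dots,v_n,\bar v_n\}$ be the set of literals. An \emph{assignment} is a subset of $L$ with exactly one literal from each pair. For $T\subseteq L$, put
\[
\Gamma(T)=\begin{cases}
L&\text{if $T$ properly contains an assignment,}\\
T&\text{if $T$ is a satisfying assignment,}\\
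\emptyset&\text{otherwise.}
\end{cases}
\]
The map $\Gamma$ is monotone under inclusion. Its fixed points are $\emptyset$, $L$ and the satisfying assignments.

\paragraph{The hub and its wires.}
Each market has an agent $h$, the \emph{hub}, and each literal is a contract involving $h$. Except in part (v), the hub takes the whole set $T$ of available literals. It takes each other available contract unless a specified monotone condition on $T$ holds. Such a choice function is substitutable. It satisfies IRC because rejected contracts do not affect $T$.

A \emph{wire} is a cycle of contracts $c_1,\dots,c_m$ from $h$ back to $h$, where $c_m$ is a literal. The agent between $c_r$ and $c_{r+1}$ has no other contracts, and ranks $\{c_r\}\succ\{c_{r+1}\}\succ\emptyset\succ\{c_r,c_{r+1}\}$. When $m=4$, the hub is a firm and the three inner agents are a worker, a firm and a worker.

Suppose that $A$ is individually rational for the agents on a wire and that no contract on the wire blocks. Then $c_1\in A$ exactly when $c_1\in C_h(A+c_1)$, because $c_1$ is the favourite of its other party. Also $c_{r+1}\in A$ exactly when $c_r\notin A$: the two cannot both be signed, and if neither is, then $c_{r+1}$ blocks. So the wire carries its odd-numbered contracts if the hub accepts $c_1$, and its even-numbered contracts otherwise. Conversely, this pattern is individually rational and no contract on the wire blocks it. In particular, a wire of length four delivers its literal exactly when the hub refuses $c_1$, and a wire of length three does so exactly when the hub accepts $c_1$.

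\paragraph{Part (i).}
Give each literal $\ell$ a wire of length four. The hub refuses its first contract exactly when $\ell\in\Gamma(T)$. The stable matchings $A$ then correspond bijectively to the sets $T=A\cap L$ with $\Gamma(T)=T$. There are $N+2$ of them.

\paragraph{Part (ii).}
A \emph{solution} means a setwise stable matching throughout, or a core matching throughout. We use the known fact that, in either sense, some many-to-many market $Q$ with strict substitutable preferences and at most one contract per pair has no solution. For the core see Konishi and \"Unver (2006), or Bir\'o and Cs\'aji (2024), where it is called the strong core. For setwise stability see Sotomayor (1999).\footnote{Here is a small example for setwise stability. Place $a_1,\dots,a_4$ on a cycle, with contract $g_i$ between $a_i$ and $a_{i+1}$. Let $r_i$ join $a_i$ to a private partner who wants it. Agent $a_i$ ranks $\{g_{i-1},r_i\}\succ\{g_{i-1},g_i\}\succ\{g_{i-1}\}\succ\{r_i\}\succ\{g_i\}\succ\emptyset$. The only pairwise stable matching is $\{r_1,\dots,r_4\}$, and it is setwise blocked via $\{g_1,\dots,g_4\}$.}

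Add $Q$ to the market of part (i), and give every worker $w$ of $Q$ a contract $z_w$ with the hub. The worker ranks $\{z_w\}$ first, then its old bundles in their old order, and then all other bundles. The hub refuses $z_w$ exactly when $T=L$. All choice functions remain substitutable.

The hub also needs a ranking. Give its contracts distinct powers of two as weights, with the largest weights on the literals. It ranks the bundles $Z$ with $C_h(Z)=Z$ by total weight, and puts all other bundles below $\emptyset$, again by weight. This ranking induces $C_h$.

Let $A$ be a solution. The hub and the wire agents hold individually rational bundles, and a worker holding $z_w$ holds nothing else, since otherwise the agent concerned would prefer $\emptyset$. So every partner of a firm outside $Q$ holds a single contract. If a contract $x$ with such a firm $f$ were blocking, its two parties would setwise block $A$. Also, $f$ and its partners in $C_f(A+x)$ would show that $A$ is not in the core. Hence no contract outside $Q$ blocks, and the wires are as in part (i), with $\Gamma(T)=T$.

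If $T=L$, then no $z_w$ is signed. The part of $A$ inside $Q$ is not a solution of $Q$, and the same deviation applies to $A$. So $T\ne L$. Then every $z_w$ is signed, since it would otherwise block, and no contract of $Q$ is signed. This leaves $N+1$ candidates, and all are pairwise stable.

Suppose that a coalition blocks a candidate $A$ via $A'$, in either sense. Some member is strictly better off. By individual rationality, that member signs a new contract, and the firm $f$ in this contract belongs to the coalition. The bundle of $f$ changes, so $f$ is strictly better off. Hence $C_f(A\cup A')$ contains a new contract $x$, and $x\in C_f(A+x)$ by substitutability. The worker in $x$ is in the coalition and is weakly better off, so its new bundle is $\{x\}$ and it strictly prefers $x$ to its contract in $A$. Then $x$ blocks $A$, a contradiction. So all $N+1$ candidates are solutions.

\paragraph{Part (iii).}
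Add the network $P_2$ of Example~\ref{ex} to the market of part (i), with the hub as the buyer of $z$. The hub refuses $z$ exactly when $T\ne\emptyset$. In a set-stable outcome $A$ the wires are as in part (i). By individual rationality, $A\cap\{x,y,z\}$ is $\emptyset$ or $\{x,y\}$. The first case is blocked by $\{x,y\}$. The second is blocked by $\{z\}$ exactly when $T=\emptyset$. No blocking set contains a wire contract, since by substitutability that contract would block alone. So the set-stable outcomes correspond to the $N+1$ nonempty fixed points of $\Gamma$.

\paragraph{Part (iv).}
Give each variable one wire of length four, with its last contract replaced by the two parallel contracts $v_i$ and $\bar v_i$. The last worker signs at most one contract, prefers $c_3$ to both literals, and is indifferent between them. The hub refuses the first contracts of all wires exactly when $\Gamma(T)\ne\emptyset$.

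The analysis of wires still applies. A wire whose first contract is refused delivers exactly one of its literals, and the other does not block. If $\Gamma(T)=\emptyset$, no literal is delivered, so $T=\emptyset$. Otherwise $T$ is an assignment, and it must be satisfying. Each of these $N+1$ sets gives one pairwise stable outcome.

\paragraph{Part (v).}
Use the wires of part (iv), but let the last worker strictly prefer $v_i$ to $\bar v_i$. From each pair, the hub takes $\bar v_i$ if it is available, and otherwise takes $v_i$ if that is available. It refuses the first contracts exactly when the literals that it takes form a satisfying assignment. IRC holds because rejected contracts affect no decision.

To check bilateral substitutes, let the workers in $x$ and $z$ have no contract in $Z$, and suppose $z\notin C_h(Z+z)$. Then $z$ is not a literal, so it is a first contract, and $Z$ contains a literal from every pair. Hence $x$ is not a literal, and adding it leaves $z$ rejected.

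On a wire that delivers one literal, the other literal is refused by the worker or by the hub, whatever else is offered. So, as in part (iv), the pairwise stable outcomes correspond to $\emptyset$ and the satisfying assignments. In each of them, every unsigned contract other than a first contract is refused by a party who holds a better one. A blocking set would therefore consist of unsigned first contracts, which the hub refuses. So these $N+1$ outcomes are also exactly the set-stable outcomes.

\paragraph{Part (vi).}
Give $\bar v_i$ a wire of length three, whose first contract the hub refuses exactly when $v_i\in T$. Give $v_i$ a wire of length four, whose first contract the hub refuses exactly when $v_i\in T$ and $\Gamma(T)\ne\emptyset$. The wires of length three require precisely that $T$ be an assignment. Those of length four require precisely that $\Gamma(T)\ne\emptyset$ whenever some $v_i$ lies in $T$. So the pairwise stable outcomes correspond to the all-false assignment and the $N$ satisfying assignments. \qed

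\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em \itemindent=-1.5em \itemsep=0pt}
\item Adachi, H. (2000). On a characterization of stable matchings. \emph{Economics Letters} 68.
\item Balinski, M. and G. Ratier (1997). Of stable marriages and graphs, and strategy and polytopes. \emph{SIAM Review} 39.
\item Bir\'o, P. and G. Cs\'aji (2024). Strong core and Pareto-optimality in the multiple partners matching problem under lexicographic preference domains. \emph{Games and Economic Behavior} 145.
\item Blair, C. (1988). The lattice structure of the set of stable matchings with multiple partners. \emph{Mathematics of Operations Research} 13.
\item Bonifacio, A., N. Juarez, P. Neme and J. Oviedo (2022). Cycles to compute the full set of many-to-many stable matchings. \emph{Mathematical Social Sciences} 117.
\item Chung, K.-S. (2000). On the existence of stable roommate matchings. \emph{Games and Economic Behavior} 33.
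\item Echenique, F. and J. Oviedo (2006). A theory of stability in many-to-many matching markets. \emph{Theoretical Economics} 1.
\item Eeckhout, J. (2000). On the uniqueness of stable marriage matchings. \emph{Economics Letters} 69.
\item En, C. and Y. Faenza (2025). All finite lattices are stable matching lattices. arXiv:2504.17916.
\item Fleiner, T. (2003). A fixed-point approach to stable matchings and some applications. \emph{Mathematics of Operations Research} 28.
\item Fleiner, T. (2014). On stable matchings and flows. \emph{Algorithms} 7.
\item Fleiner, T., Z. Jank\'o, I. Schlotter and A. Teytelboym (2018). Complexity of stability in trading networks. arXiv:1805.08758.
\item Fleiner, T., Z. Jank\'o, A. Tamura and A. Teytelboym (2015). Trading networks with bilateral contracts. arXiv:1510.01210 (we follow the terminology of the revised version).
\item Gale, D. and L. S. Shapley (1962). College admissions and the stability of marriage. \emph{American Mathematical Monthly} 69.
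\item Gusfield, D. and R. W. Irving (1989). \emph{The Stable Marriage Problem: Structure and Algorithms}. MIT Press.
\item Gutin, G. Z., P. R. Neary and A. Yeo (2022). Finding all stable matchings with assignment constraints. arXiv:2204.03989.
\item Gutin, G. Z., P. R. Neary and A. Yeo (2023). Unique stable matchings. \emph{Games and Economic Behavior} 141. arXiv:2106.12977.
\item Hatfield, J. W. and F. Kojima (2010). Substitutes and stability for matching with contracts. \emph{Journal of Economic Theory} 145.
\item Hatfield, J. W. and S. D. Kominers (2012). Matching in networks with bilateral contracts. \emph{American Economic Journal: Microeconomics} 4.
\item Hatfield, J. W. and P. R. Milgrom (2005). Matching with contracts. \emph{American Economic Review} 95.
\item Irving, R. W. and P. Leather (1986). The complexity of counting stable marriages. \emph{SIAM Journal on Computing} 15.
\item Konishi, H. and M. U. \"Unver (2006). Credible group stability in many-to-many matching problems. \emph{Journal of Economic Theory} 129.
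\item Ostrovsky, M. (2008). Stability in supply chain networks. \emph{American Economic Review} 98.
\item Romero-Medina, A. and M. Triossi (2013). Acyclicity and singleton cores in matching markets. \emph{Economics Letters} 118.
\item Sotomayor, M. (1999). Three remarks on the many-to-many stable matching problem. \emph{Mathematical Social Sciences} 38.
\end{list}}

\end{document}
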